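# Lorentzian exciton absorption in amorphous silicon dioxide: Sharp bounds on the delocalization implied by the line-shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorentzian profile of the 10.4 eV peak of amorphous SiO₂ has been taken as evidence of delocalized excitons, because theory predicts this profile for weak scattering. We determine what follows in the opposite direction, from the line-shape to the exciton, without perturbation theory or translational symmetry. Let $\Gamma$ be the half width of the line and $D$ the root mean square amplitude of the phonon-induced site-energy fluctuations. We prove that on any network the exciton acquires a non-zero amplitude for migrating beyond any $N<D^2t/2\hbar\Gamma$ sites in a time $t$ short compared with the vibrational period. For excitons confined to finite domains, three values of the absorption give a lower bound on the mean domain size, at any temperature and for any structural disorder. For slow phonons the bound at the peak is $2D^2/\Gamma^2$, and explicit models show it to be optimal to within one site. With published parameters, the domains absorbing at 10.4 eV in silica must contain on average at least 3.6 sites. On the other hand, excitons confined to 23 sites can reproduce the fitted Lorentzian to any accuracy. The line-shape therefore excludes single-site excitons but does not establish extended ones.

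## 1. Introduction

Amorphous silicon dioxide (a-SiO₂) is the standard material of ultraviolet optics, and its damage by energetic photons proceeds largely through excitons. How far an exciton moves before it self-traps is thus a practical question. It is also a basic one, since the glass lacks the translational symmetry on which exciton bands rest.

Two answers have been proposed. Trukhin described the 10.4 eV absorption peak as a sum of Gaussian bands belonging to localized excitons [1]. Messina, Vella, Cannas and Boscaino later found the peak to be closely Lorentzian from 10 to 300 K, with a full width at half maximum (FWHM) of $(0.85\pm0.08)$ eV [2, 3]. Weakly scattered mobile excitons have Lorentzian lines in the theories of Toyozawa and Kubo [4–6], so they concluded that excitons in the glass are delocalized much as in quartz (c-SiO₂). This reasoning uses the converse of the theoretical prediction, and the converse was not proved. It also gives no size for the exciton.

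The corresponding problem has long been studied in molecular aggregates. There the size is estimated from exchange narrowing, that is, from the squared ratio of the monomer and aggregate widths [7–9]. These estimates assume a particular geometry or a coupling much stronger than the disorder, and Roden and Eisfeld showed that they depend on the model and on the definition of the width [10]. It is also known that Lorentzian disorder gives Lorentzian lines for any coupling [11, 12]. That example does not settle the case of silica, where phonons produce large Gaussian fluctuations which must somehow be narrowed. We know of no earlier sharp inequality leading from a measured line-shape to the extent of the exciton.

In this work we derive such inequalities for an arbitrary network coupled to quantum phonons, and we construct models showing how little they can be improved. We then apply them to SiO₂. No new measurements or simulations are reported: all numbers come from inserting the parameters of [3] into closed formulas.

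## 2. Theoretical description of excitons on a disordered network

We set $\hbar=1$. Let $P_i$ project the exciton on site $i$, with $\sum_iP_i=1$. The Hamiltonian is

$$H=h+\sum_{i,\nu}\Omega_\nu a^\dagger_{i\nu}a_{i\nu}+\sum_{i,\nu}\gamma_\nu P_i\,(a_{i\nu}+a^\dagger_{i\nu}).\tag{1}$$

Each site has its own phonons, with the same spectrum on all sites, and they are initially in thermal equilibrium with occupations $n_\nu$. The matrix $h$ contains the site energies and transfer integrals and is **arbitrary**. So is the normalized state $\mu$ created by light, whose components are the transition dipoles. The network is finite but may be as large as desired. The pair $(h,\mu)$ may be drawn from any distribution, and all scalar products include the average over this frozen disorder.

We write $A(E)$ for the line-shape normalized to unit area, and $C(t)=\int A(E)e^{-iEt}dE$ for the dipole correlation function. A Lorentzian

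$$L(E)=\frac{\Gamma/\pi}{(E-E_P)^2+\Gamma^2}\tag{2}$$

has FWHM $=2\Gamma$ and $|C(t)|=e^{-\Gamma|t|}$. The phonons enter through

$$D^2=\sum_\nu\gamma_\nu^2(2n_\nu+1),\qquad \varphi(t)=\sum_\nu\gamma_\nu^2(2n_\nu+1)\frac{1-\cos\Omega_\nu t}{\Omega_\nu^2}.\tag{3}$$

Two cases are of special interest. In the *Einstein model* used in [3] there is one mode, with frequency $\omega_0$, occupation $n_0$ and $\gamma^2=\omega_0E_{LR}$, where $E_{LR}$ is the lattice relaxation energy. In the *static limit* used in [5] the frequencies tend to zero at fixed $D$. The phonons then act as independent Gaussian site energies, and $\varphi=D^2t^2/2$.

To measure motion, assign to each site $j$ a neighbourhood $\Lambda_j$ of at most $N$ sites, chosen in any way, and put $\Pi_j=\sum_{i\in\Lambda_j}P_i$. Let $U$ be the evolution operator and $\Psi(s)$ the state at time $s$ after excitation. We define the *migration weight*

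$$M(t,s)=\sum_j\big\|P_j\,U(t-s)\,(1-\Pi_j)\,\Psi(s)\big\|^2,\qquad 0\le s\le t,\tag{4}$$

with a thermal average understood. The $j$th term is the probability that a yes/no measurement finds the exciton outside $\Lambda_j$ at time $s$, and that a later measurement finds it on $j$. For a classical walker, $M$ is the probability of having come from outside the neighbourhood of the final site.

We call the exciton *confined* if the network splits into finite domains with no transfer between them. Inside a domain $h$ remains arbitrary. Let $A_N(E)$ be the absorption due to domains of $N$ sites, and $p_N$ its area. The mean size of the domains absorbing at $E$, and the mean over the whole line, are

$$\bar N(E)=\frac{\sum_NN A_N(E)}{A(E)},\qquad\langle N\rangle=\sum_NNp_N.\tag{5}$$

## 3. Methods

### 3.1. Thermal phonons

We use the standard mapping of a thermal bath onto a vacuum [13]. Each mode $\nu$ is replaced by two modes, with frequencies $\pm\Omega_\nu$ and couplings $\gamma_\nu\sqrt{n_\nu+1}$ and $\gamma_\nu\sqrt{n_\nu}$. Labelling the new modes by $k$, with frequencies $\omega_k$ and couplings $g_k$, we have

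$$K=h+\sum_{i,k}\omega_kb^\dagger_{ik}b_{ik}+\sum_iP_iV_i,\qquad V_i=\sum_kg_k(b_{ik}+b^\dagger_{ik}).\tag{6}$$

The initial state is $\Phi=\mu\otimes|\mathrm{vac}\rangle$, and from now on $U(t)=e^{-iKt}$ and $\Psi(t)=U(t)\Phi$.

The old and new fields are Gaussian and have the same two-time correlations. By Wick's theorem they give the same $C$ and $M$ at every order of the Dyson series. This series converges for all $t$, also after multiplication by any power of the total phonon number $\hat n$. Hence

$$C(t)=\langle\Phi|\Psi(t)\rangle,\qquad D^2=\sum_kg_k^2,\qquad\varphi(t)=\sum_kg_k^2\,\frac{1-\cos\omega_kt}{\omega_k^2}.$$

The static limit corresponds to a single $k$ with $\omega_k=0$ and $g_k=D$.

### 3.2. The uniform vibration of a domain

In a domain of $N$ sites, the uniform modes $c_k=N^{-1/2}\sum_ib_{ik}$ shift all site energies equally and separate from the remaining dynamics. This separation is well known for dimers and aggregates [14, 7]. Explicitly, $K=K_0+K_1$, where

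$$K_0=\sum_k\left[\omega_kc_k^\dagger c_k+g_kN^{-1/2}(c_k+c_k^\dagger)\right]$$

and $K_1$ acts only on the exciton and the other modes. Since $\Phi$ is a product state, the correlation function is the product of the two factors $\langle e^{-iK_1t}\rangle$ and

$$\langle e^{-iK_0t}\rangle=\exp\Big[\frac1N\sum_k\frac{g_k^2}{\omega_k^2}\big(e^{-i\omega_kt}-1+i\omega_kt\big)\Big].\tag{7}$$

The modulus of (7) is $e^{-\varphi(t)/N}$. Thus $A_N$ is the convolution of a **non-negative** measure with the spectrum of $K_0$. That spectrum consists of one Poisson progression for each $k$, with mean $g_k^2/(N\omega_k^2)$. In the static limit it is a Gaussian of variance $D^2/N$.

### 3.3. Rigid domains

For the optimality proofs we need domains in which $K_1$ causes no broadening. Take $h=E_a+J\mathcal L$, where $\mathcal L$ is the Laplacian matrix of a connected graph, and let $\mu$ be its uniform zero mode. Write $K_1=E_a+K'+W$, where $W=\sum_jP_j(V_j-N^{-1}\sum_iV_i)$ and $K'\Phi=0$.

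The vector $W\Phi$ has norm at most $D$, contains one phonon, and has its exciton part orthogonal to $\mu$. On such vectors $K'\ge\Delta=J\lambda_1-\max_k|\omega_k|$, where $\lambda_1$ is the first non-zero eigenvalue of $\mathcal L$. For $\Delta>0$, the vector $\xi=-K'^{-1}W\Phi$ therefore satisfies

$$\|\xi\|\le D/\Delta,\qquad(K'+W)(\Phi+\xi)=W\xi.$$

On one-phonon states the creation and annihilation parts of $W$ have norms at most $\sqrt2D$ and $D$, with orthogonal ranges. So $\|W\xi\|\le\sqrt3D^2/\Delta$, and

$$\big|e^{iE_at}\langle e^{-iK_1t}\rangle-1\big|\le\frac{2D+\sqrt3D^2|t|}{\Delta}.\tag{8}$$

We call the limit $J\to\infty$ a *rigid domain*. Its line is the spectrum of $K_0$ shifted by $E_a$.

## 4. Results

### 4.1. Migration on an arbitrary network

**Result 1.** *For any network, phonon spectrum and temperature, and any $t>0$ with $\varphi(t)>0$ and $0<|C(t)|<1$, define*

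$$N_t=\frac{\varphi(t)}{\ln(1/|C(t)|)}.\tag{9}$$

*Then for every choice of neighbourhoods of at most $N$ sites*

$$\frac1t\int_0^t\sqrt{M(t,s)}\,ds\;\ge\;\frac{\sqrt{2\varphi(t)}}{Dt}\;|C(t)|\left(1-\sqrt{N/N_t}\right).\tag{10}$$

The idea of the proof is that the amplitude for emitting a phonon, summed over all sites, does not depend on $h$. If this amplitude is concentrated on few sites, the no-phonon state must be strongly depleted.

From $[b_{ik},K]=\omega_kb_{ik}+g_kP_i$ and $b_{ik}\Phi=0$ we obtain

$$b_{ik}\Psi(t)=-ig_k\int_0^te^{-i\omega_k(t-s)}\,U(t-s)P_i\Psi(s)\,ds.\tag{11}$$

Introduce $B_k=\sum_jP_j\sum_{i\in\Lambda_j}b_{ik}$, which removes a phonon near the current position of the exciton. We have

$$\sum_jP_jU(t-s)\Pi_j\Psi(s)=\Psi(t)-\chi(s),$$

where $\chi(s)=\sum_jP_jU(t-s)(1-\Pi_j)\Psi(s)$ has squared norm $M(t,s)$. Equation (11) then gives $B_k\Psi(t)=\beta_k\Psi(t)+R_k$, with

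$$\beta_k=-ig_k\int_0^te^{-i\omega_ks}ds,\qquad\|R_k\|\le|g_k|\int_0^t\sqrt{M(t,s)}\,ds.$$

Consequently

$$\sum_k|\beta_k|^2=2\varphi,\qquad\Big(\sum_k\|R_k\|^2\Big)^{1/2}\le\delta\equiv D\int_0^t\sqrt{M(t,s)}\,ds.\tag{12}$$

Now consider the generating function $F(x)=\langle\Psi(t)|x^{\hat n}|\Psi(t)\rangle$ on $0\le x\le1$. It is non-decreasing and $F(1)=1$. Since $\Phi$ contains no phonons, $F(0)\ge|C(t)|^2$. Its derivative is $F'(x)=\sum_{i,k}\|x^{\hat n/2}b_{ik}\Psi(t)\|^2$. Applying the Cauchy–Schwarz inequality to the sum over $\Lambda_j$, separately for each $j$, we find

$$\sum_k\|x^{\hat n/2}B_k\Psi(t)\|^2\le N\sum_{k,j}\sum_{i\in\Lambda_j}\|P_jx^{\hat n/2}b_{ik}\Psi(t)\|^2\le NF'(x).$$

By (12), the triangle inequality and $\|x^{\hat n/2}\|\le1$, the square root of the left-hand side is at least $\sqrt{2\varphi F(x)}-\delta$. Dividing by $\sqrt{F(x)}\ge|C|$ yields

$$\sqrt{N\,(\ln F)'(x)}\ge\sqrt{2\varphi}-\delta/|C|.\tag{13}$$

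By the mean value theorem there is an $x$ at which $(\ln F)'=-\ln F(0)\le2\ln(1/|C|)$. Inserting this value in (13) proves (10).

The threshold (9) cannot be raised. A rigid domain of $N$ sites, taken as its own neighbourhood, has $M=0$ and $|C|=e^{-\varphi/N}$, so that $N_t=N$.

For a Lorentzian line and times short compared with the vibrational periods, the first factor on the right of (10) is close to 1 and

$$N_t\simeq\frac{D^2t}{2\Gamma}.\tag{14}$$

Both statements are exact in the static limit. The number of sites needed to contain the motion therefore grows at least at the rate $D^2/\mathrm{FWHM}$. This is the converse of motional narrowing. Toyozawa's first-order relation $2\Gamma=\pi D^2/B$, with $B$ the half width of the exciton band, would turn this rate into $B/\pi$. Equation (14) does not require a band to exist.

### 4.2. Size of confined excitons

**Result 2.** *Suppose the exciton is confined.*

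*(i) In the Einstein model, at any temperature and for any line-shape,*

$$\bar N(E)\ge S\left[\frac{A(E)}{A(E+\omega_0)}-\frac{A(E-\omega_0)}{A(E)}\right],\qquad S=(1+n_0)\frac{E_{LR}}{\omega_0}.\tag{15}$$

*(ii) In the static limit, for any line-shape,*

$$\bar N(E)\ge-D^2\,\frac{d^2\ln A}{dE^2}.\tag{16}$$

*(iii) For any phonon spectrum, if $A=L$,*

$$\langle N\rangle\ge\sum_k\frac{g_k^2}{\Gamma^2+\omega_k^2}.\tag{17}$$

To prove (i), we single out in (7) the mode of frequency $+\omega_0$ and absorb everything else into a non-negative density $m_N$:

$$A_N(E)=\sum_{l\ge0}\pi_l\,m_N(E-l\omega_0),\qquad\pi_l=e^{-\lambda}\frac{\lambda^l}{l!},\qquad\lambda=\frac SN.$$

Using $l\pi_l=\lambda\pi_{l-1}$ and $l(l-1)\pi_l=\lambda^2\pi_{l-2}$, we have for every real $x$

$$\begin{aligned}0&\le\sum_l\pi_l\,(x-l/\lambda)^2\,m_N(E+\omega_0-l\omega_0)\\&=x^2A_N(E+\omega_0)-2xA_N(E)+A_N(E-\omega_0)+\frac NSA_N(E).\end{aligned}$$

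Summation over $N$ gives

$$\frac{\bar N(E)A(E)}{S}\ge2xA(E)-x^2A(E+\omega_0)-A(E-\omega_0),\tag{18}$$

and the choice $x=A(E)/A(E+\omega_0)$ yields (15).

For (ii), write $A_N=m_N*G_N$, with $m_N\ge0$ and $G_N$ the centred Gaussian of variance $D^2/N$. Direct differentiation shows that

$$\Big(x+\frac{N\epsilon}{D^2}\Big)^2G_N(\epsilon)=x^2G_N-2xG_N'+G_N''+\frac N{D^2}G_N.$$

We convolve with $m_N$ and sum over $N$. The result is $x^2A-2xA'+A''+\bar NA/D^2\ge0$, and $x=A'/A$ gives (16). These two arguments adapt the posterior-moment formulas of Robbins and Tweedie in statistics [15] to a mixture of different domain sizes.

For (iii), section 3.2 gives $e^{-\Gamma t}\le\sum_Np_Ne^{-\varphi(t)/N}$ for $t\ge0$. Let $\tau$ be an exponentially distributed time of mean $1/\Gamma$. For $v>0$, let $t_v$ be the first time at which $\varphi=v$, with $t_v=\infty$ if there is none. Then

$$\mathrm{Prob}[\varphi(\tau)>v]\le e^{-\Gamma t_v}\le\sum_Np_Ne^{-v/N}.$$

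Integration over $v$ shows that the mean of $\varphi(\tau)$ is at most $\langle N\rangle$. The mean of $\cos\omega_k\tau$ is $\Gamma^2/(\Gamma^2+\omega_k^2)$, and (17) follows.

Inequalities (15) and (16) need neither the normalization of the spectrum nor its wings. They also hold for a spectrum convolved with an instrumental profile, which can be absorbed into $m_N$. At the maximum of a Lorentzian they become

$$\bar N(E_P)\ge\frac{S\omega_0^2}{\Gamma^2}\,\frac{2\Gamma^2+\omega_0^2}{\Gamma^2+\omega_0^2}\quad\text{(Einstein)},\qquad\bar N(E_P)\ge\frac{2D^2}{\Gamma^2}\quad\text{(static)}.\tag{19}$$

### 4.3. Confined excitons with Lorentzian lines

We now show that little more can be deduced. Put $y=[(E-E_P)^2+\Gamma^2]/2D^2$, so that $L\propto1/y$.

**Result 3.** *There are ensembles of rigid domains with the following properties.*

*(i) In the static limit, $A=L$ exactly, while*

$$\bar N(E)=\frac1{1-e^{-y}}<\frac1y+1,\qquad\langle N\rangle<\frac{D^2}{\Gamma^2}+1,\qquad\sum_{N'>N}p_{N'}\le e^{-N\Gamma^2/2D^2}.\tag{20}$$

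*(ii) In the static limit, with the same energy $E_a=E_P$ for all domains, $A\propto L\,y/\sinh y$ and $\bar N(E)=\coth y$.*

*(iii) In the Einstein model at zero temperature, $A=L$ exactly with all domains of the same size $N$, provided that*

$$\Gamma\ge\frac{E_{LR}}N+\frac{2D}{\sqrt N}.\tag{21}$$

*In each case, domains with a sufficiently large finite $J$ reproduce the line uniformly to any prescribed accuracy.*

For (i) we use the representation of a Lorentzian as a scale mixture of Gaussians [16]. Let $Z$ be a standard normal variable and $\zeta=D^2Z^2/\Gamma^2$. Give the domain $N=\lceil\zeta\rceil$ sites. Draw its energy $E_a$ from a Gaussian of mean $E_P$ and variance $D^2/\zeta-D^2/N\ge0$. At fixed $Z$ the line is then a Gaussian of variance $\Gamma^2/Z^2$, and

$$A(E)=\int_{-\infty}^{\infty}\frac{|Z|}{2\pi\Gamma}\,e^{-Z^2[1+(E-E_P)^2/\Gamma^2]/2}\,dZ=L(E).$$

The integrand shows that, among the domains absorbing at $E$, the variable $\zeta$ has density $ye^{-y\zeta}$. Hence $\bar N(E)=\sum_{l\ge0}e^{-ly}$. The other two bounds in (20) follow from $\lceil\zeta\rceil<\zeta+1$ and $\mathrm{Prob}(|Z|>a)\le e^{-a^2/2}$.

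For (ii), use only odd $N$, with $p_N\propto N^{-1/2}e^{-N\Gamma^2/2D^2}$. Then $A_N\propto e^{-Ny}$ with a constant independent of $N$. Summation gives $A\propto1/\sinh y$ and $\bar N=\coth y$.

For (iii) we must show that a Lorentzian contains a Poisson progression as a convolution factor. Let $\lambda=E_{LR}/N\omega_0$, $c=\lambda\omega_0=E_{LR}/N$ and $\sigma=\sqrt\lambda\,\omega_0=D/\sqrt N$. On the line $z=E-E_P+i\Gamma$ define

$$\mathcal G(z)=e^\lambda\sum_{l\ge0}\frac{(-\lambda)^l}{l!\,(z-l\omega_0)},\qquad m(E)=-\frac1\pi\,\mathrm{Im}\,\mathcal G(z).\tag{22}$$

The function $m$ has unit area. Its convolution with the Poisson progression of mean $\lambda$ and spacing $\omega_0$ is $L$, because the weights in (22) form the convolution inverse of that progression. It remains to prove that $m\ge0$, so that $m$ can serve as the distribution of the zero-phonon energies $E_a-c$.

Term by term, (22) gives $z\mathcal G(z)+c\,\mathcal G(z-\omega_0)=1$. Writing $1/\mathcal G(z)=z+c+w(z)$, this becomes

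$$w(z)=c\,\frac{\omega_0-w(z-\omega_0)}{z-\omega_0+w(z-\omega_0)}.\tag{23}$$

As $\mathrm{Re}\,z\to-\infty$ we have $\mathcal G=z^{-1}-cz^{-2}+O(z^{-3})$, and so $w\to0$. Suppose that $|w(z-\omega_0)|\le\sigma$. The denominator in (23) then has imaginary part at least $\Gamma-\sigma>0$, so $w(z)$ is well defined and

$$|w(z)|\le\frac{c(\omega_0+\sigma)}{\Gamma-\sigma}=\sigma\,\frac{\sigma+c}{\Gamma-\sigma}\le\sigma.$$

The last step is condition (21). By induction $|w|\le\sigma$ on the whole line. Hence $\mathrm{Im}(1/\mathcal G)\ge\Gamma-\sigma>0$, which implies $m>0$.

Finally, at finite $J$ the correlation function of each domain is multiplied by a factor of modulus at most 1, which tends to 1 by (8). In all three ensembles $|C(t)|$ is thereby dominated by a $J$-independent function with finite moments of every order. Dominated convergence gives uniform convergence of $A$ and of its derivatives. This completes the proof.

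**Optimality.** In the static limit, (20) shows that the bounds $\bar N(E_P)\ge2D^2/\Gamma^2$ and $\langle N\rangle\ge D^2/\Gamma^2$ are simultaneously optimal to within one site. For $\Gamma\ll D$, case (ii) shows that the first bound stays asymptotically optimal without any frozen spread of $E_a$. In that case $y/\sinh y$ is close to 1 over many line-widths.

Result 1 also has the correct scale. In the static limit, setting $t=8N\Gamma/D^2$ in (10) shows that every network with a Lorentzian line, for every choice of neighbourhoods, has

$$\sup_{t,s}M(t,s)\ge\tfrac14\,e^{-16N\Gamma^2/D^2}.\tag{24}$$

In ensemble (i), let $\Lambda_j$ be the domain of $j$ when this has at most $N$ sites, and let it be empty otherwise. Then (20) gives $M\le e^{-N\Gamma^2/2D^2}$ at all times. The migration guaranteed by a Lorentzian thus decays exponentially on the scale $N\sim D^2/\Gamma^2$.

## 5. Discussion

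Subsection 5.1 evaluates the bounds for SiO₂, subsection 5.2 relates them to earlier work, and subsection 5.3 sets out their limits.

### 5.1. Exciton mobility and size in SiO₂

The values $D\approx0.3$ eV in [2] and $D\approx0.7$ eV in [3] were obtained from weak-scattering formulas for the width, so using them would be circular. We take instead the second estimate of [3], $D^2=\omega_0E_{LR}$, which does not involve the width. Here $E_{LR}\approx4$ eV comes from the Stokes shift. The value $\omega_0=0.083$ eV comes from the thermal shift of the peak and agrees with that obtained from the Urbach tail [17]. At low temperature this gives $D^2=0.332$ eV² and $S=48.2$. Table 1 lists the consequences.

**Table 1.** Bounds at low temperature. The same $\omega_0$ and $E_{LR}$ are assumed for both materials.

| Quantity | Equation | a-SiO₂ | c-SiO₂ |
|---|---|---|---|
| FWHM measured in [3] (eV) | | 0.85 | 0.69 |
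| Initial growth rate of $N_t$ (sites/fs) | (14) | 0.59 | 0.73 |
| Lower bound on $\bar N(E_P)$, quantum phonons | (19) | 3.6 | 5.4 |
| Lower bound on $\langle N\rangle$, quantum phonons | (17) | 1.8 | 2.6 |
| Lower bound on $\bar N(E_P)$, static limit | (19) | 3.7 | 5.6 |
| $\bar N(E_P)$ attained, static limit | (20) | 4.2 | 6.1 |
| Domain size sufficient for an exact Lorentzian | (21) | 23 | 30 |

The bound of 3.6 sites uses the fitted profile only within 0.083 eV of the maximum. Over the quoted uncertainty of the FWHM it ranges from 3.0 to 4.4.

A less noise-sensitive form follows from (18) with $x=1$. Write $A^{(l)}=A(E_P+l\omega_0)$ and add the inequalities at $l=-1,0,1$ with weights $1,2,1$. A weighted mean of $\bar N$ over these three energies is then at least

$$S\,\frac{2A^{(0)}-A^{(2)}-A^{(-2)}}{A^{(-1)}+2A^{(0)}+A^{(1)}}.\tag{25}$$

All five energies lie inside the 9–10.6 eV fitting range of [3]. Expression (25) equals 3.2 for the fitted curve. It stays above 2.7 if each of the five values is changed by 1% of the peak height in the least favourable direction. Excitons confined to one or two sites are therefore excluded, whatever the distribution of their energies.

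Result 1 needs no confinement hypothesis, but it requires $C(t)$ and hence the whole excitonic line. If the Lorentzian is extrapolated, $N_t$ grows by one site every 1.7 fs, compared with a vibrational period of 50 fs. The guaranteed amplitude is small, however, because the line is only moderately narrowed. For $N=1$ and $t=3.1$ fs, the right-hand side of (10) is about 0.03.

In the opposite direction, domains of 23 sites suffice for an exact Lorentzian of the observed width. If a site is an oxygen atom, such a domain is about 1 nm across. Result 1 with $M=0$ and $\omega_0t=3\pi/4$ shows that an exact Lorentzian requires some domains with $N\ge0.72E_{LR}/\Gamma$, that is, with at least 7 sites. So the smallest possible upper limit on the domain size lies between 7 and 23.

The 23-site ensemble remains Lorentzian on heating. By (7), temperature convolves its line with a symmetric distribution of variance $v=2n_0\omega_0E_{LR}/N$. This changes the line by at most $\tfrac12v\max|L''|=vL(E_P)/\Gamma^2$. At 300 K, where $n_0=0.042$, the change is below 0.7% of the peak height.

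### 5.2. Comparison with literature on SiO₂ and other systems

The conclusion of [2, 3] that the exciton is mobile now has a quantitative form, derived without assuming weak scattering or extending crystal theory to a glass. Their stronger conclusion of crystal-like delocalization does not follow from the line-shape. A decomposition into localized Gaussian bands, as in [1], is compatible with a Lorentzian, but the domains must then obey (15).

The usual exchange-narrowing estimate [7, 9] gives $N\approx2\ln2\,D^2/\Gamma^2$ when applied to the FWHM. This lies between our two optimal values, $D^2/\Gamma^2$ for the whole line and $2D^2/\Gamma^2$ at its centre. Results 2 and 3 replace the estimate by inequalities valid for all couplings and geometries. Since (15) makes no reference to a width, it avoids the ambiguity identified in [10].

At a zero-phonon line, where $A(E-\omega_0)=0$, equation (15) reduces to $\bar N\ge S\,A(E)/A(E+\omega_0)$. This is an absorption counterpart of the photoluminescence ratio rule of Spano and Yamagata [18]. The second term of (15) extends it to spectra with no resolved vibronic structure.

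### 5.3. Limits of the analysis

The inequalities are exact for the Hamiltonian (1), and their application to silica inherits its assumptions. The main one, shared with [3], is that the fluctuations on different sites are independent. In the static limit it can be relaxed. For correlated Gaussian fluctuations, $D^2$ may be replaced by the smallest eigenvalue of their covariance matrix, the remainder being included in $h$. Such correlations can in principle be probed by double-quantum spectroscopy [19].

The numerical lower bounds are proportional to $E_{LR}$, which is known only roughly. We have also followed [3] in identifying $A$ with the fitted absorption profile. A reanalysis of the raw data should use the imaginary part of the dielectric function.

The ensembles of Result 3 are not proposed as descriptions of silica. They have strong coupling inside each domain, and cases (i) and (iii) have a broad frozen distribution of energies. They do not account for the thermal red-shift or the Urbach tail. Those observations, and the similarity of glass and quartz, remain separate evidence about the exciton.

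## 6. Conclusions

We have determined how much delocalization an exciton line-shape proves. On any network, a Lorentzian line forces migration over a number of sites that grows at least at the rate $D^2/\mathrm{FWHM}$ at times short compared with the vibrational period. For confined excitons, three absorption values bound the mean domain size at any temperature. For slow phonons the bound at the peak is $2D^2/\Gamma^2$, and it is optimal to within one site.

With the published parameters of a-SiO₂, the domains absorbing at 10.4 eV must average at least 3.6 sites, while domains of 23 sites can already produce the observed profile. Establishing delocalization beyond about a nanometre requires evidence other than the shape of this peak.
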